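\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algorithmic}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\Alg}{\textup{\texttt{RestartESP}}}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof of Almost Optimal Local Graph Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oveis Gharan and Trevisan showed that a local algorithm can nearly match
Cheeger's inequality. Started from a typical vertex of a set of volume at most
$\gamma$ and conductance at most $\phi$, their algorithm finds a set of volume
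$O(\gamma^{1+\eps})$ and conductance $O(\sqrt{\phi/\eps})$, with expected work
$O(\gamma^\eps\phi^{-1/2}\log^2 n)$ per unit of output volume.

We give a short, self-contained proof of this theorem, in which the bound on
the work holds on every run. The algorithm restarts the ordinary evolving set
process until it meets a sparse set that is large enough to pay for the work
done so far. The proof uses no spectral theory, no volume-biased process and no
coupling.

The main tool is that the geometric mean, over the starting vertices in a set
$U$, of the probability that a lazy random walk stays in $U$ for $t$ steps is
at least $2^{-t\phi(U)}$. This follows directly from the AM--GM inequality.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple undirected graph on $n$ vertices, none of them
isolated, and $d(v)$ is the degree of $v$. For $S\subseteq V$ we write
$\partial(S)$ for the number of edges with exactly one endpoint in $S$. The
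\emph{volume} and the \emph{conductance} of $S$ are
\[
 \mu(S):=\sum_{v\in S}d(v),\qquad \phi(S):=\partial(S)/\mu(S).
\]
If $G$ has a cut of conductance $\phi$, then spectral partitioning finds one of
conductance $O(\sqrt\phi)$, but it reads the whole graph. A \emph{local}
clustering algorithm starts from a vertex of the unknown sparse set, and is
judged by its \emph{work/volume ratio}: its running time divided by the volume
of its output.

Spielman and Teng \cite{ST08} gave the first such algorithm. Using truncated
random walks, they obtained conductance $O(\sqrt{\phi\log^3 n})$ with ratio
$\phi^{-2}\polylog n$. Andersen, Chung and Lang \cite{ACL06} used PageRank to
obtain conductance $O(\sqrt{\phi\log n})$ with ratio $\phi^{-1}\polylog n$.
Andersen and Peres \cite{AP09} lowered the ratio to $\phi^{-1/2}\polylog n$ by
simulating the volume-biased evolving set process. Oveis Gharan and Trevisan
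\cite{OT12} then removed the logarithm from the conductance, at the price of a
factor $\gamma^\eps$ in the volume and in the ratio. The last two papers were
later combined in \cite{AOPT16}.

We give a simpler proof of the main result of \cite{OT12} (their Theorem~1.1),
using a simpler algorithm.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Given $v\in V$, $\gamma\ge1$ and $\phi,\eps\in(0,1)$, the randomized algorithm
$\Alg(v,\gamma,\phi,\eps)$ returns a nonempty set $S$, and on every run its
work/volume ratio is $O(\gamma^\eps\phi^{-1/2}\log^2 n)$. Every nonempty
$U\subseteq V$ with $\phi(U)\le\phi$ and $\mu(U)\le\gamma$ has a subset $U'$
with $\mu(U')\ge\mu(U)/2$ such that, for each $v\in U'$, with probability at
least $1/2$ both of the following hold:
\begin{enumerate}
\item $\phi(S)\le 8\sqrt{\phi/\eps}$,
\item $\mu(S)\le 16\gamma^{1+\eps}$.
\end{enumerate}
\end{restatable}

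The constant in the $O(\cdot)$ is absolute. In \cite{OT12} the ratio is bounded
in expectation, so the statement above is slightly stronger.

Parts of the theorem have other proofs. Kwok and Lau \cite{KL12} independently
obtained the same conductance and volume up to constants, but for just one
starting vertex and with ratio about $\gamma^\eps\phi^{-2}$. O'Donnell and
Witmer \cite{OW12} gave a short continuous-time proof of the bound of
\cite{OT12} on the average probability of staying in a set. An exponentially
small average, however, does not give a large set $U'$ of good starting
vertices. Recent PageRank algorithms \cite{CWY26,LXYZ26} improve the running
time of \cite{ACL06} and keep its logarithmic loss in conductance.

\subsection{Techniques}

The proof in \cite{OT12} has three parts. Two spectral lemmas show that, from
half of $U$, a walk has a fair chance of staying in $U$. The Diaconis--Fill
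coupling \cite{DF90}, through a lemma of \cite{AP09}, transfers this to the
volume-biased evolving set process. Finally, many copies of that process are
run in parallel, and the simulation and cost theorems of \cite{AP09} bound the
work. We replace each part.

First, we follow the \emph{product} of the staying probabilities over $U$. By
AM--GM, in one step an edge inside $U$ loses nothing and an edge leaving $U$
loses a factor of at most $2$. Taking logarithms, the bound for half of $U$
becomes Markov's inequality.

Second, we use the ordinary evolving set process, whose step is a uniformly
random threshold. A run of it, which we call a trial, usually ends in the empty
set, but it is also cheap. We need only two expectations, and both come from
optional stopping. A trial costs about $d(v)\phi^{-1/2}\log\gamma$, and the
volume of the small sparse set that it finds (zero if it finds none) has mean
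at least $d(v)\gamma^{-\eps}/8$.

Third, we run trials one after another, and accept a small sparse set only if
its volume pays for all the work so far. The ratio is then bounded by
construction. A short lemma about i.i.d.\ random variables shows that the two
expectations suffice for some trial to be accepted.

Much is taken from earlier work. The process and the facts in
Section~\ref{sec:esp} are from Morris and Peres \cite{MP03}, following Diaconis
and Fill \cite{DF90}. The cost of a sample path, the data structure and the
supermartingale $M_t$ are from \cite{AP09}, and Lemma~\ref{lem:cost} is a short
form of their cost calculation. The plan of running for about
$\eps\phi^{-1}\log\gamma$ steps, and of comparing an exponentially small
staying probability with the decay given by $M_t$, is that of \cite{OT12}.
Inequality \eqref{eq:three} is modeled on the Lov\'asz--Simonovits bound
\cite{LS90} as used in \cite{OT12,KL12}. Our use of AM--GM is in the spirit of
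the walk counting of Alon, Hoory and Linial \cite{AHL02} and of the
Donsker--Varadhan functional \cite{DV75}. The acceptance rule resembles the
Poisson sampling scheme of Li and El Gamal \cite{LE18}. We do not rely on any
result of these papers: everything we need is proved below.

\section{Preliminaries}

\subsection{Notation}

We write $w\sim u$ if $\{u,w\}\in E$, and $S\triangle S'$ for the symmetric
difference, and we set $\phi(\emptyset):=0$. The graph is stored in
random-access memory as adjacency lists, together with its degrees and
$\mu(V)$. An arithmetic operation, or drawing a uniform number from $(0,1]$,
takes unit time.

\subsection{Random Walks}

The \emph{lazy random walk} has transition matrix $P$ with $P(u,u)=1/2$ and
$P(u,w)=1/(2d(u))$ for $w\sim u$. It is reversible, so
$d(u)P^t(u,w)=d(w)P^t(w,u)$. We write $P^t(u,S):=\sum_{w\in S}P^t(u,w)$. Let
$\rem(v,t,U)$ be the probability that the walk from $v$ is in $U$ at all of the
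times $0,\dots,t$. Clearly $\rem(v,t,U)\le P^t(v,U)$.

\subsection{The Evolving Set Process}\label{sec:esp}

From a set $S$, the \emph{evolving set process} draws $R$ uniformly from
$(0,1]$ and moves to
\[
 S':=\{u: P(u,S)\ge R\}.
\]
Start it at $S_0=\{v\}$. Since
$\Prob[u\in S_{t+1}\mid S_t]=\sum_w P(u,w)\mathbf 1[w\in S_t]$, induction gives
$\Prob[u\in S_t]=P^t(u,v)$. By reversibility, for every $U\subseteq V$,
\begin{equation}\label{eq:dual}
 \E\,\mu(S_t\cap U)=\sum_{u\in U}d(u)P^t(u,v)=d(v)P^t(v,U).
\end{equation}

\begin{lemma}[\cite{MP03,AP09}]\label{lem:step}
One step from any set $S$ satisfies
\[
 \E\,\mu(S')=\mu(S),\qquad
 \E\,\mu(S\triangle S')=\partial(S),\qquad
 \E\sqrt{\mu(S')}\le e^{-\phi(S)^2/8}\sqrt{\mu(S)}.
\]
\end{lemma}

\begin{proof}
Let $c(u)$ be the number of edges at $u$ that cross the cut $(S,V\setminus S)$.
Then
\begin{equation}\label{eq:cut}
 P(u,S)=\frac{c(u)}{2d(u)}\le\frac12\quad(u\notin S),\qquad
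 P(u,S)=1-\frac{c(u)}{2d(u)}\ge\frac12\quad(u\in S).
\end{equation}
Given $R\le1/2$, no vertex leaves, and each $u\notin S$ enters with probability
$c(u)/d(u)$. Given $R>1/2$, no vertex enters, and each $u\in S$ leaves with
probability $c(u)/d(u)$. In both cases the expected volume that moves is
$\partial(S)$. This proves the two equalities. With $x=\phi(S)$, the two
conditional means of $\mu(S')$ are $(1\pm x)\mu(S)$. The inequality now follows
from the concavity of the square root, because
\[
 \Big(\frac{\sqrt{1+x}+\sqrt{1-x}}2\Big)^2=\frac{1+\sqrt{1-x^2}}2
 \le 1-\frac{x^2}4\le e^{-x^2/4}.\qedhere
\]
\end{proof}

Consequently $\mu(S_t)$ is a martingale, and
\[
 M_t:=\sqrt{\mu(S_t)}\,\exp\Big(\frac18\sum_{i<t}\phi(S_i)^2\Big)
\]
is a supermartingale.

\section{Lower Bounds on the Staying Probability of Random Walks}

In this section we find the good starting vertices.

\begin{proposition}\label{prop:stay}
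For every nonempty $U\subseteq V$ and every integer $t\ge0$,
\begin{equation}\label{eq:product}
 \prod_{u\in U}\rem(u,t,U)^{d(u)}\ \ge\ 2^{-t\,\partial(U)}.
\end{equation}
Hence the vertices $v\in U$ with $\rem(v,t,U)\ge4^{-t\phi(U)}$ have total
volume at least $\mu(U)/2$.
\end{proposition}

For comparison, the spectral argument of \cite{OT12} gives the smaller bound
$\frac1{200}(1-3\phi(U)/2)^t$ on half of $U$.

\begin{proof}
Both sides of \eqref{eq:product} equal $1$ when $t=0$. Put
$f(u):=\rem(u,t,U)$, which is zero outside $U$. For $u\in U$, conditioning on
the first step and applying AM--GM gives
\[
 \rem(u,t+1,U)^{d(u)}
 =\Big(\frac1{d(u)}\sum_{w\sim u}\frac{f(u)+f(w)}2\Big)^{d(u)}
 \ge\prod_{w\sim u}\frac{f(u)+f(w)}2 .
\]
Multiply over $u\in U$. An edge $\{u,w\}$ inside $U$ appears twice on the
right, and contributes $\big(\frac{f(u)+f(w)}2\big)^2\ge f(u)f(w)$. An edge
leaving $U$ at $u$ appears once, and contributes $f(u)/2$. So the product is at
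least $2^{-\partial(U)}\prod_{u\in U}f(u)^{d(u)}$, and \eqref{eq:product}
follows by induction.

All factors in \eqref{eq:product} are at most $1$. If the vertices of $U$ with
$\rem(v,t,U)<4^{-t\phi(U)}$ had volume more than $\mu(U)/2$, the product would
be less than $4^{-t\phi(U)\mu(U)/2}=2^{-t\partial(U)}$, a contradiction.
\end{proof}

\section{Local Graph Clustering by Restarts}

In this section we prove Theorem~\ref{thm:main}. Set
\begin{equation}\label{eq:param}
 \Phi:=8\sqrt{\phi/\eps},\qquad
 \Gamma:=16\gamma^{1+\eps},\qquad
 T:=\Big\lceil\frac{\eps}{\phi}\log_4\gamma\Big\rceil,\qquad
 K:=16\gamma^\eps(2\Phi T+3).
\end{equation}
We assume $\gamma\ge2$ until the final proof.

A \emph{trial} runs the evolving set process from $S_0=\{v\}$ until the first
time $\tau$ at which
\[
 \phi(S_\tau)\le\Phi\qquad\text{or}\qquad
 L_\tau:=\sum_{t<\tau}\phi(S_t)\ge\Phi T.
\]
Every term of $L_\tau$ lies in $(\Phi,1]$, so $\tau\le T$ and
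$L_\tau\le\Phi T+1$. For the analysis we let the process continue to time $T$.
The \emph{cost} and the \emph{yield} of the trial are
\[
 W:=d(v)+\sum_{t<\tau}\big(\partial(S_t)+\mu(S_t\triangle S_{t+1})\big),
 \qquad
 Y:=\begin{cases}
 \mu(S_\tau)&\text{if $\phi(S_\tau)\le\Phi$ and $\mu(S_\tau)\le\Gamma$,}\\
 0&\text{otherwise.}
 \end{cases}
\]
The next two lemmas estimate their means.

\begin{lemma}\label{lem:cost}
For every $v\in V$, we have $\E W\le(2\Phi T+3)\,d(v)$.
\end{lemma}

\begin{proof}
The event $t<\tau$ and the number $\phi(S_t)$ are determined by
$S_0,\dots,S_t$, and $\mu(S_t)=\E[\mu(S_T)\mid S_0,\dots,S_t]$. So, by
Lemma~\ref{lem:step},
\[
 \E W-d(v)=2\,\E\sum_{t<\tau}\phi(S_t)\mu(S_t)
 =2\,\E\big[L_\tau\,\mu(S_T)\big]\le2(\Phi T+1)\,d(v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:yield}
If $\mu(U)\le\gamma$ and $P^T(v,U)\ge\gamma^{-\eps}/4$, then
$\E Y\ge\gamma^{-\eps}d(v)/8$.
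\end{lemma}

\begin{proof}
Given the process up to time $\tau$, the mean of $\mu(S_T\cap U)$ is at most
$\gamma$. It is also at most the conditional mean of $\mu(S_T)$, which is
$\mu(S_\tau)$. So \eqref{eq:dual} gives
\begin{equation}\label{eq:lower}
 \gamma^{-\eps}d(v)/4\ \le\ \E\,\mu(S_T\cap U)\ \le\ \E\min\{\gamma,\mu(S_\tau)\}.
\end{equation}
On the other hand, every trial satisfies
\begin{equation}\label{eq:three}
 \min\{\gamma,\mu(S_\tau)\}\ \le\
 Y+\frac\gamma\Gamma\,\mu(S_\tau)+\sqrt\gamma\,e^{-\Phi^2T/8}M_\tau .
\end{equation}
Indeed, if $\mu(S_\tau)>\Gamma$, the second term exceeds $\gamma$. If
$\phi(S_\tau)>\Phi$, then
$\sum_{t<\tau}\phi(S_t)^2\ge\Phi L_\tau\ge\Phi^2T$, so the third term is at
least $\sqrt{\gamma\mu(S_\tau)}\ge\min\{\gamma,\mu(S_\tau)\}$. If neither
holds, then $Y=\mu(S_\tau)$.

Both coefficients in \eqref{eq:three} are at most $\gamma^{-\eps}/16$. For the
first this is the definition of $\Gamma$. For the second,
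$\Phi^2T/8\ge8\log_4\gamma\ge5.5\ln\gamma$, so it is at most
$\gamma^{-5}\le\gamma^{-1}/16$. By optional stopping, $\E\,\mu(S_\tau)=d(v)$
and $\E M_\tau\le\sqrt{d(v)}\le d(v)$. Taking expectations in \eqref{eq:three}
and using \eqref{eq:lower}, we get
$\E Y\ge(\frac14-\frac1{16}-\frac1{16})\gamma^{-\eps}d(v)$.
\end{proof}

Next we show that if a trial earns more than it costs on average, then some
single trial is likely to pay for itself and for all of its predecessors.

\begin{lemma}\label{lem:restart}
Let $W\ge1$ and $Z\ge0$ be possibly dependent random variables with finite
means and $\E Z>0$. Let $(W_j,Z_j)_{j\ge1}$ be independent copies of the pair
$(W,Z)$, and let $C_j:=W_1+\dots+W_j$. Then
\[
 \Prob[Z_j<C_j\text{ for all }j\ge1]\ \le\ \E W/\E Z.
\]
\end{lemma}

\begin{proof}
Let $J$ be the first $j$ with $Z_j\ge C_j$, or $\infty$ if there is none, and
let $p:=\Prob[J=\infty]$. Put $C_0:=0$ and $q(x):=\Prob[Z-W\ge x]$. The first
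$j-1$ pairs determine $C_{j-1}$ and whether $J\ge j$. Given these pairs, $W_j$
has mean $\E W$, and $Z_j\ge C_j$ has probability $q(C_{j-1})$. Hence
\[
 \E\sum_{j\le J}W_j\,q(C_{j-1})
 =\E W\cdot\E\sum_{j\le J}q(C_{j-1})
 =\E W\cdot\sum_{j\ge1}\Prob[J=j]=(1-p)\,\E W.
\]
Since $q$ is nonincreasing, $W_j\,q(C_{j-1})\ge\int_{C_{j-1}}^{C_j}q(x)\,dx$.
So when $J=\infty$, the sum on the left is at least
$\int_0^\infty q(x)\,dx=\E\max\{Z-W,0\}\ge\E Z-\E W$. Therefore
$p\,(\E Z-\E W)\le(1-p)\,\E W$, that is, $p\,\E Z\le\E W$.
\end{proof}

We will take $Z=KY$, which leads to Algorithm~\ref{alg:main}.

\begin{algorithm}[htb]
\caption{$\Alg(v,\gamma,\phi,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Define $\Phi,\Gamma,T,K$ by \eqref{eq:param}. If $\gamma<2$ or
$\Phi\ge1$, return $\{v\}$. If $\Gamma\ge\mu(V)$, return $V$.
\STATE Run independent trials from $v$, one after another, keeping a running
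total $C$ of their costs.
\STATE When a trial ends at a set $S$ with $\phi(S)\le\Phi$ and
$C/K\le\mu(S)\le\Gamma$, return $S$.
\STATE If $C$ is about to exceed $K\Gamma$, even in the middle of a trial, give
up and return any $\min\{n,\lceil\Gamma\rceil\}$ vertices.
\end{algorithmic}
\end{algorithm}

The set returned in line~4 serves only to make the ratio bound true on
unsuccessful runs as well. (The analysis in \cite{OT12} counts such runs as
having ratio zero.) We can now complete the proof.

\mainthm*

\begin{proof}
Suppose first that the algorithm stops in line~1. Then the ratio is $O(1)$. If
$\gamma<2$ there is no set $U$ to consider, since $\phi(U)<1$ forces an edge
inside $U$. In the other two cases the output satisfies (1) and (2) for every
$v\in U$. So assume that $\gamma\ge2$, $\Phi<1$ and $\Gamma<\mu(V)\le n^2$.

\emph{Correctness.} Let $U'$ be the set of $v\in U$ with
$\rem(v,T,U)\ge4^{-T\phi(U)}$. By Proposition~\ref{prop:stay},
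$\mu(U')\ge\mu(U)/2$. For $v\in U'$ we have
$P^T(v,U)\ge4^{-T\phi}\ge\gamma^{-\eps}/4$. Lemmas~\ref{lem:cost}
and~\ref{lem:yield} then give
\[
 \frac{\E W}{\E[KY]}\le\frac{8\gamma^\eps(2\Phi T+3)}K=\frac12 .
\]
Consider an infinite sequence of independent trials, with yields $Y_j$ and
cumulative costs $C_j$. By Lemma~\ref{lem:restart}, with probability at least
$1/2$ some trial has $C_j\le KY_j$. Because $C_j>0$, this is exactly the test
in line~3. The first such trial has $C_j\le K\Gamma$, so the algorithm
completes it before giving up. It returns that trial's set, which satisfies (1)
and (2).

\emph{Work.} In balanced search trees we store the current set $S_t$ and the
nonzero cut degrees $c(u)$ of \eqref{eq:cut}. We also keep $\mu(S_t)$,
$\partial(S_t)$ and $L_t$. Only the at most $2\partial(S_t)$ vertices with
$c(u)>0$ can change sides, so one scan of them determines
$S_t\triangle S_{t+1}$. We then move these vertices one at a time. Moving $u$
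changes $c$ only at $u$ and its neighbors, and takes $O(d(u))$ tree operations.
A trial begins by moving $v$ into the empty set. We add $\partial(S_t)$ to $C$
just before each scan, and $d(u)$ just before each move. These charges sum to
the cost $W$ of the trial, and each unit pays for $O(\log n)$ work.

In line~3 we have $C\le K\mu(S)$. In line~4 the output has volume at least
$\min\{\mu(V),\Gamma\}=\Gamma$, so again $C\le K\Gamma\le K\mu(S)$. Writing the
output takes time $O(\mu(S))$. Thus the ratio is always $O(K\log n)$. Finally,
$\Phi T\le8\sqrt{\eps/\phi}\,\log_4\gamma+1$ and $\gamma\le n^2$, so
$K=O(\gamma^\eps\phi^{-1/2}\log n)$.
\end{proof}

\end{document}
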